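# A change-of-variables proof of Stojnic's LASSO theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stojnic showed that, for Gaussian measurements, the error and the residual of the constrained LASSO are predicted by an auxiliary program that involves only Gaussian vectors. The known proofs rest on Gordon's min–max inequality. We give a proof that uses no comparison inequality. The LASSO error is *exactly* the solution of the auxiliary program at an explicit random vector, and this vector has density at most $C\sqrt m$ times the standard Gaussian density. The reason is that the ratio of the two densities is a constant times a Poisson probability.

## 1. Introduction

### 1.1 The theorem

Fix $\alpha,\beta\in(0,1)$ and let $m=\alpha n$ and $k=\beta n$. Let $A$ be an $m\times n$ standard Gaussian matrix, and let $v\sim N(0,\sigma^2I_m)$ be independent of $A$. The signal $\tilde x$ is supported in a set $S$ of size $k$. By symmetry we take $\tilde x\ge0$. We write $|\cdot|$ for the Euclidean norm.

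Given $y=A\tilde x+v$, the constrained LASSO minimizes $|y-Ax|$ subject to $\|x\|_1\le\|\tilde x\|_1$. So its error $w=x-\tilde x$ solves
$$
\zeta=\min_{w\in K}|v-Aw|,\qquad K=\{w:\|\tilde x+w\|_1\le\|\tilde x\|_1\}. \tag{1}
$$
In the *signed* variant, the polytope $K$ has the further constraint $\tilde x+w\ge0$. We treat both variants together.

Let $g\in\mathbb R^m$ and $h\in\mathbb R^n$ be independent standard Gaussian vectors. Stojnic's auxiliary program is
$$
\xi=\max_{\nu\ge0,\ 0\le\lambda_i\le2\nu}\ \sigma\sqrt{|g|^2-|h+\nu\mathbf 1-\lambda|^2}-\langle\lambda,\tilde x\rangle , \tag{2}
$$
where the radicand must be nonnegative. In the signed variant the bounds $\lambda_i\le2\nu$ are dropped. From a maximizer he defines
$$
|\hat w|=\frac{\sigma\,|h+\nu\mathbf 1-\lambda|}{\sqrt{|g|^2-|h+\nu\mathbf 1-\lambda|^2}}. \tag{3}
$$

The threshold for noiseless $\ell_1$ recovery [13, 14] is
$$
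\alpha_w=\min_{\nu\ge0}\psi(\nu),\qquad \psi(\nu)=\beta(1+\nu^2)+\kappa(1-\beta)\,\mathbb E(h_1-\nu)_+^2 ,
$$
with $\kappa=2$, or $\kappa=1$ in the signed variant. At the minimizer, $\alpha_w=\beta+\kappa(1-\beta)\mathbb P(h_1>\nu)$ and $\nu\alpha_w=\kappa(1-\beta)e^{-\nu^2/2}/\sqrt{2\pi}$. Eliminating $\nu$ gives the "fundamental characterization" used in [1].

We assume $\alpha>\alpha_w$. The constants $c,C>0$ depend only on $\alpha$ and $\beta$, and may change from line to line.

**Theorem 1.** *Let $n\ge C$, and let $\sigma>0$ and $\tilde x$ be arbitrary. Let $\bar w$ and $\bar\xi$ be medians of $|\hat w|$ and $\xi$. If $\|\tilde x\|_1\le\sigma e^{cn}$, they may instead be the means. For $0<\varepsilon\le1$, with probability at least $1-C\sqrt n\,e^{-c\varepsilon^2n}$, every minimizer $w$ of (1) satisfies*
$$
\big||w|-\bar w\big|\le\varepsilon\sigma,\qquad |\zeta-\bar\xi|\le\varepsilon\bar\xi .
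$$

The main theorem of [1] (Theorem 1 there, and Theorem 3 for the signed variant) states that, for large $n$,
$$
\zeta=(1\pm\varepsilon)\,\mathbb E\xi\quad\text{and}\quad|w|=(1\pm\varepsilon)\,\mathbb E|\hat w|\qquad\text{with probability at least }1-e^{-\varepsilon'n}. \tag{4}
$$
Theorem 1 gives (4) whenever $\|\tilde x\|_1\le\sigma e^{cn}$ and $\mathbb E|\hat w|/\sigma$ is bounded away from zero. These two provisos are not written in [1], but (4) is false if either is dropped (Section 6). Theorem 1 covers those extreme signals too, in a corrected form. Stojnic's worst-case error formula is derived in Section 5.

### 1.2 Previous proofs

Stojnic [1] applies Gordon's inequality [2] to the problem, to a dual problem, and to the problem restricted to errors of the wrong length. He assumes without proof that $|w|$ is bounded. Oymak, Thrampoulidis and Hassibi [3] extended the method to general convex constraints.

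The simplest route I know is their convex Gaussian min–max theorem [4], developed further in [5, 6]. Han [7] used this approach to find the exact risk at a fixed noise level for general convex sets. To get from (1) to the auxiliary program, that route needs:

- Gordon's inequality for finite arrays, and its extension to compact sets;
- a reduction to bounded sets;
- a minimax exchange, to obtain the reverse inequality;
- a restricted problem and a gap estimate, to pass from optimal values to optimizers.

Penalized estimators have also been analysed by approximate message passing [8]. Smooth problems have been analysed by the Kac–Rice formula and random matrix theory [9].

### 1.3 What is new

We replace that machinery by a direct comparison of the *optimizers*, Theorem 2. To my knowledge this result is new. Its proof consists of the classical law of ordinary least squares, one ratio of densities, and a union bound. The same least squares law shows that $\zeta=0$ is unlikely (Section 3). What remains is the routine analysis of the auxiliary program, which every proof needs (Section 4).

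Besides elementary convexity and classical densities, the only tool is Gaussian concentration [15, Theorem 5.6]: if $f$ is $\Lambda$-Lipschitz, then
$$
\mathbb P(|f(h)-\mathbb Ef(h)|>t)\le2e^{-t^2/(2\Lambda^2)}.
$$

The method is less general than [4], since it uses the squared loss and Gaussian noise. In return it gives the exponent $\varepsilon^2n$, where a gap argument gives $\varepsilon^4n$ (compare the risk bound in [6]).

Three ideas have antecedents. Zhou [10] changed variables in the optimality conditions of the LASSO, for a fixed design. Bounding the law of a minimizer by a first moment is the principle behind [9]. The vector $H$ below is a relative of the debiased LASSO [6, 16].

## 2. The transfer principle

By scaling we take $\sigma=1$ in all proofs. Then $G=[-A,\ v]$ is an $m\times(n+1)$ standard Gaussian matrix, and (1) minimizes $|Gz|$ over $z=(w,1)$ in the polytope $P=K\times\{1\}$. When $Gz\ne0$, put
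$$
u=\frac{Gz}{|Gz|},\qquad H(z)=G^{\mathsf T}u-\sqrt m\,\frac z{|z|}.
$$
Note that $H(sz)=H(z)$ for $s>0$. Let $\gamma$ be the standard Gaussian measure on $\mathbb R^{n+1}$.

**Theorem 2.** *Let $K\subset\mathbb R^n$ be any polytope and let $m\ge1$.*

*(a) Suppose $z$ minimizes $|Gz|$ on $P$ and the minimum $\zeta$ is positive. Then $z$ is the unique minimizer on $P$ of $z'\mapsto\sqrt m\,|z'|+\langle H(z),z'\rangle$, and this minimum is also $\zeta$.*

*(b) There is an absolute constant $C_0$ such that, for every Borel set $B\subset\mathbb R^{n+1}$,*
$$
\mathbb P\big(\zeta>0\text{ and }H(z)\in B\text{ for some minimizer }z\big)\le C_0\sqrt m\;\gamma(B).
$$

We first consider least squares on an affine subspace. Fix a subspace $L\subset\mathbb R^{n+1}$ of dimension $j<m$ and a unit vector $e\perp L$. Put $\ell=m-j$ and $E=L+\mathbb Re$. The next lemma is classical.

**Lemma 3.** *Almost surely $|Gz|$ has a unique minimizer $z=e+b$ on $e+L$. Put $\rho=|Gz|$. Then $G^{\mathsf T}u=\rho e+q$ with $q\in E^\perp$. The variables $\rho,q,b$ are independent, and*
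$$
\rho\sim\chi_\ell,\qquad q\text{ is standard Gaussian in }E^\perp,\qquad b\sim Z/\chi_{\ell+1},
$$
*where $Z$ is standard Gaussian in $L$ and independent of the denominator.*

*Proof.* In an orthonormal basis adapted to $L$, $e$ and $E^\perp$, write $G=[X,\,x,\,Y]$. Then $b=-(X^{\mathsf T}X)^{-1}X^{\mathsf T}x$, and $Gz$ is the component of $x$ orthogonal to the range of $X$. Hence $X^{\mathsf T}u=0$ and $x^{\mathsf T}u=\rho$. Given $(X,x)$, the vector $q=Y^{\mathsf T}u$ is standard Gaussian.

Given $X$, the variables $b$ and $\rho$ depend on orthogonal components of $x$, with $b\sim N(0,(X^{\mathsf T}X)^{-1})$ and $\rho\sim\chi_\ell$. So $\rho$ is independent of $(X,b)$.

The law of $X$ is invariant under rotations of $L$. Hence so is the law of $b$, and
$$
|b|^2\sim Z^{\mathsf T}(X^{\mathsf T}X)^{-1}Z\sim|Z|^2\,\big((X^{\mathsf T}X)^{-1}\big)_{11}.
$$
The reciprocal of the last factor is the squared distance from the first column of $X$ to the span of the others. It has law $\chi^2_{\ell+1}$. (If $j=0$, then $b=0$.) ∎

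The next computation is the heart of the proof.

**Lemma 4.** *For the minimizer $z$ of Lemma 3, the law of $H(z)$ is at most $C_0\sqrt m\,\gamma$.*

*Proof.* Write $z/|z|=p+te$ with $p\in L$ and $t=\sqrt{1-|p|^2}$. Then
$$
H(z)=W+q,\qquad W=-\sqrt m\,p+(\rho-\sqrt m\,t)\,e\in E .
$$
Since $q$ is standard Gaussian in $E^\perp$ and independent of $W$, it suffices to bound the density of $W$.

By Lemma 3, $p\sim Z/(|Z|^2+\chi_{\ell+1}^2)^{1/2}$. This is the law of $j$ coordinates of a uniform point on the unit sphere of $\mathbb R^{m+1}$. So $(p,\rho)$ has density
$$
\frac{\Gamma(\frac{m+1}2)}{\pi^{j/2}\,\Gamma(\frac{\ell+1}2)}\,t^{\ell-1}\cdot\frac{\rho^{\ell-1}e^{-\rho^2/2}}{2^{\ell/2-1}\,\Gamma(\frac\ell2)} .
$$
The map $(p,\rho)\mapsto W$ is injective, with Jacobian $m^{j/2}$. Put $\mu=\sqrt m\,t\rho$. Then $|W|^2=m+\rho^2-2\mu$, so the standard Gaussian density of $E$ at $W$ is
$$
(2\pi)^{-(j+1)/2}\,e^{-m/2}\,e^{-\rho^2/2}\,e^{\mu}.
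$$
Divide, using the duplication formula $\Gamma(\frac\ell2)\Gamma(\frac{\ell+1}2)=2^{1-\ell}\sqrt\pi\,(\ell-1)!$. On the image of the map we get
$$
\frac{\text{density of }W}{\text{Gaussian density}}=M_m\cdot\frac{\mu^{\ell-1}e^{-\mu}}{(\ell-1)!},\qquad M_m=\frac{2^{(m+1)/2}\,\Gamma(\frac{m+1}2)\,e^{m/2}}{m^{(m-1)/2}}. \tag{5}
$$
The factor after $M_m$ is a Poisson probability, so it is at most $1$. By Stirling's formula, $M_m/\sqrt m\to2\sqrt\pi$. ∎

*Proof of Theorem 2.* (a) Optimality of $z$ gives $\langle G^{\mathsf T}u,z'\rangle\ge\langle G^{\mathsf T}u,z\rangle=\zeta$ for all $z'\in P$. Therefore
$$
\sqrt m\,|z'|+\langle H(z),z'\rangle=\langle G^{\mathsf T}u,z'\rangle+\sqrt m\Big(|z'|-\frac{\langle z,z'\rangle}{|z|}\Big)\ge\zeta .
$$
Equality holds at $z'=z$. Conversely, equality forces $z'$ to be a multiple of $z$, and hence equal to $z$.

(b) For each $H\in\mathbb R^{n+1}$, the function $\sqrt m\,|z'|+\langle H,z'\rangle$ is strictly convex on $P$. So it has a unique minimizer, which is continuous in $H$. For a face $F$ of $P$, let $R_F$ be the set of $H$ for which this minimizer lies in the relative interior $\operatorname{ri}F$. The sets $R_F$ form a deterministic Borel partition of $\mathbb R^{n+1}$.

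Suppose that $\zeta>0$ and that a minimizer $z$ of $|Gz|$ lies in $\operatorname{ri}F$. By (a), $H(z)\in R_F$. By convexity, $z$ minimizes $|Gz|$ on the whole affine hull of $F$. If $\dim F\ge m$, that minimum is almost surely zero, so we may assume $\dim F<m$.

The affine hull of $F$ misses the origin, so it has the form $s(e+L)$ with $s>0$. Lemmas 3 and 4 therefore apply to the minimizer $z_F$ of $|Gz|$ on this hull. The probability in (b) is thus at most
$$
\sum_{\dim F<m}\mathbb P\big(H(z_F)\in B\cap R_F\big)\le C_0\sqrt m\sum_F\gamma(B\cap R_F)=C_0\sqrt m\,\gamma(B).\qquad∎
$$

There may be exponentially many faces, but the union bound costs nothing, because the sets $R_F$ are disjoint.

## 3. Exact fits are rare

We return to the polytope $K$ of (1), which contains $0$. Let $T$ be the polyhedral cone it generates and $T^\circ$ the polar cone. Writing $\Pi$ for Euclidean projection, put
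$$
d(a)=|\Pi_T(-a)|=\operatorname{dist}(-a,T^\circ)=\max_{w\in T,\ |w|\le1}\langle -a,w\rangle .
$$
The function $d$ is convex, positively homogeneous and $1$-Lipschitz.

The next bound is known in substance from conic integral geometry [11, 12]. Lemma 3 proves it directly.

**Lemma 5.** *For every $r\ge0$, we have $\ \mathbb P(\zeta=0)\le\mathbb P(d(h)>r)+\mathbb P(|g|\le r)$.*

*Proof.* Let $F$ be a face of $T$, with span $L$ and dimension $j$. We have $\Pi_Th\in\operatorname{ri}F$ exactly when
$$
\Pi_Lh\in\operatorname{ri}F\quad\text{and}\quad\Pi_{L^\perp}h\in T^\circ,
$$
and in that case $\Pi_Th=\Pi_Lh$. Call the probability of this event $p_F$, so that $\sum_Fp_F=1$. The event does not involve the length of $\Pi_Lh$. Conditionally on it, therefore, $|\Pi_Th|\sim\chi_j$. Since $\chi_j$ increases stochastically with $j$, and $|\Pi_Th|\sim d(h)$,
$$
\sum_{\dim F\ge m}p_F\le\mathbb P(d(h)>r)+\mathbb P(|g|\le r).
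$$

For $j<m$, apply Lemma 3 to $L$ and $e=e_{n+1}$, obtaining $b_F,\rho_F,u_F,q_F$. By that lemma, the event $\mathcal E_F=\{b_F\in\operatorname{ri}F,\ -q_F\in T^\circ\}$ also has probability $p_F$. On $\mathcal E_F$, every $w\in T$ satisfies
$$
|v-Aw|\ge\langle u_F,G(w,1)\rangle=\rho_F+\langle q_F,w\rangle\ge\rho_F>0 .
$$
So $\zeta>0$, and $Ab_F$ is the point of the convex set $AT$ nearest to $v$.

This nearest point is unique, and it determines $u_F$ and $q_F$. Hence on $\mathcal E_F\cap\mathcal E_{F'}$ we have $q_F=q_{F'}\in L^\perp\cap L'^\perp$. Distinct faces have distinct spans, so this intersection is a proper subspace of $L^\perp$ or of $L'^\perp$. As $q_F$ and $q_{F'}$ are standard Gaussian in those spaces, $\mathbb P(\mathcal E_F\cap\mathcal E_{F'})=0$. Thus $\mathbb P(\zeta>0)\ge\sum_{\dim F<m}p_F$, and the lemma follows. ∎

We now recall the standard computation of $d(h)$ from [14]. The support function of $K$ is
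$$
s_K(q)=\max_{w\in K}\langle q,w\rangle=N(q)\,\|\tilde x\|_1-\langle q,\tilde x\rangle, \tag{6}
$$
where $N(q)=\|q\|_\infty$, or $N(q)=\max(0,q_1,\dots,q_n)$ in the signed variant. So $T^\circ=\{s_K=0\}$ contains every $q$ with $q_i=N(q)$ for all $i\in S$. It contains nothing else if $\tilde x>0$ on $S$. Therefore
$$
d(h)^2\le D^2:=\min_{\nu\ge0}\Big[\sum_{i\in S}(h_i+\nu)^2+\sum_{i\notin S}(|h_i|-\nu)_+^2\Big], \tag{7}
$$
with equality if $\tilde x>0$ on $S$. In the signed variant, replace $|h_i|$ by $-h_i$.

The bracket has mean $n\psi(\nu)$, so $\mathbb E\,d(h)\le\sqrt{\alpha_wn}$. Let $\eta$ be the midpoint of the interval $(\sqrt{\alpha_w/\alpha},\,1)$. Gaussian concentration, together with Lemma 5 for $r=\eta\sqrt m$, gives
$$
\mathbb P\big(d(h)>\eta\sqrt m\big)+\mathbb P\big(d(h)>\eta|g|\big)+\mathbb P(\zeta=0)\le Ce^{-cn}. \tag{8}
$$

## 4. Proof of Theorem 1

Put $\tau(w)=\sqrt{1+|w|^2}$. For $a\in\mathbb R^n$ let
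$$
\Phi(a)=\min_{w\in K}\ \tau(w)+\langle a,w\rangle,
$$
and let $\omega(a)$ be the unique minimizer. Write $H(z)=(H',H_0)\in\mathbb R^n\times\mathbb R$. Theorem 2(a) then says that, when $\zeta>0$,
$$
w=\omega(H'/\sqrt m),\qquad \zeta=\sqrt m\,\Phi(H'/\sqrt m)+H_0 . \tag{9}
$$
Let $\Omega$ be the closed convex set $\{a:d(a)\le\eta\}$, and let $R=\eta/\sqrt{1-\eta^2}$.

**Lemma 6.**

*(i) The quantities (2) and (3) are $\xi=|g|\,\Phi(h/|g|)$ and $|\hat w|=|\omega(h/|g|)|$.*

*(ii) If $d=d(a)<1$, then $|\omega(a)|\le d/\sqrt{1-d^2}$ and $\sqrt{1-d^2}\le\Phi(a)\le1$.*

*(iii) On $\Omega$, both $\omega$ and $\Phi$ are $(1+R^2)^{3/2}$-Lipschitz.*

*Proof.* We have $\nabla\tau(w)=w/\tau(w)$. The optimality condition for $\omega=\omega(a)$ is
$$
\langle\nabla\tau(\omega)+a,\ w-\omega\rangle\ge0\qquad\text{for all }w\in K. \tag{10}
$$

(i) Put $a=h/|g|$ and $q=(\nu\mathbf 1-\lambda)/|g|$. For fixed $q$, the smallest feasible $\nu$ is $|g|N(q)$, and this choice is optimal. By (6),
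$$
\xi/|g|=\max_{|a+q|\le1}\ \sqrt{1-|a+q|^2}-s_K(q).
$$
For every such $q$, the Cauchy–Schwarz inequality gives
$$
\sqrt{1-|a+q|^2}-s_K(q)\le\Big(\sqrt{1-|a+q|^2}-\langle a+q,\omega\rangle\Big)+\langle a,\omega\rangle\le\tau(\omega)+\langle a,\omega\rangle .
$$
The second inequality is an equality exactly when $a+q=-\omega/\tau(\omega)$. For this $q$, (10) makes the first an equality too. So this $q$ is the unique maximizer, and both formulas follow.

(ii) Taking $w=0$ in (10) gives $|\omega|^2/\tau(\omega)\le-\langle a,\omega\rangle\le d|\omega|$, which yields the first claim. Also $1=\tau(0)\ge\Phi(a)\ge\tau(\omega)-d|\omega|\ge\sqrt{1-d^2}$.

(iii) By (ii), $\omega$ maps $\Omega$ into the ball of radius $R$. On this ball the Hessian of $\tau$ is at least $(1+R^2)^{-3/2}I$. Let $a,a'\in\Omega$ have minimizers $\omega,\omega'$. Adding the two conditions (10) gives
$$
(1+R^2)^{-3/2}|\omega-\omega'|^2\le\langle\nabla\tau(\omega)-\nabla\tau(\omega'),\,\omega-\omega'\rangle\le|a-a'|\,|\omega-\omega'| .
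$$
Finally, $\Phi(a')-\Phi(a)\le\langle a'-a,\omega\rangle\le R|a-a'|$. ∎

*Proof of Theorem 1.* Put $f_1=|\omega\circ\Pi_\Omega|$ and $f_2=\Phi\circ\Pi_\Omega$. By Lemma 6, these functions are $C$-Lipschitz and bounded by $C$ on all of $\mathbb R^n$, and $f_2\ge\sqrt{1-\eta^2}$. Let $s_i=\mathbb Ef_i(h/\sqrt m)$.

*Concentration.* Let $B$ be the set of $(h,h_0)\in\mathbb R^{n+1}$ that violate at least one of
$$
d(h)\le\eta\sqrt m,\qquad\big|f_1(h/\sqrt m)-s_1\big|\le\varepsilon,\qquad\big|f_2(h/\sqrt m)+h_0/\sqrt m-s_2\big|\le\varepsilon .
$$
By (8) and Gaussian concentration, $\gamma(B)\le Ce^{-c\varepsilon^2n}$. By (8) and Theorem 2(b), with probability at least $1-C\sqrt n\,e^{-c\varepsilon^2n}$ we have $\zeta>0$ and $H(z)\notin B$ for every minimizer $z$. Then (9) gives
$$
\big||w|-s_1\big|\le\varepsilon,\qquad\big|\zeta/\sqrt m-s_2\big|\le\varepsilon. \tag{11}
$$

*Centering.* Put $X_1=f_1(h/|g|)$ and $X_2=|g|f_2(h/|g|)/\sqrt m$. The moments of $\chi_m$ give
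$$
\mathbb E\big(\sqrt m/|g|-1\big)^2\le\frac2{m-2},\qquad\mathbb E\big(|g|/\sqrt m-1\big)^2\le\frac2m .
$$
Since the $f_i$ are bounded and Lipschitz, $\mathbb E|X_i-s_i|\le C/\sqrt n$.

By Lemma 6(i) and (8), $(|\hat w|,\,\xi/\sqrt m)=(X_1,X_2)$ outside an event of probability at most $Ce^{-cn}$. For medians, Markov's inequality therefore gives
$$
|\bar w-s_1|+|\bar\xi/\sqrt m-s_2|\le C/\sqrt n. \tag{12}
$$
For means, note that $K$ lies in the ball of radius $2\|\tilde x\|_1$. So all four variables are at most $C(1+\|\tilde x\|_1)(1+|g|+|h|)$ in absolute value. By Cauchy–Schwarz, the exceptional event contributes at most $C(1+\|\tilde x\|_1)e^{-cn}$ to their means. Thus (12) also holds for means, once the constant in $\|\tilde x\|_1\le e^{cn}$ is small enough.

The theorem is vacuous for $\varepsilon=O(n^{-1/2})$. For larger $\varepsilon$, it follows from (11) with $c\varepsilon$ in place of $\varepsilon$, from (12), and from $s_2\ge\sqrt{1-\eta^2}$. ∎

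## 5. The worst case

The following is the explicit form of Stojnic's worst-case theorems (Corollaries 1 and 2 of [1]). Put $w_*=\sqrt{\alpha_w/(\alpha-\alpha_w)}$.

**Corollary 7.** *For each $\varepsilon>0$ there is $\varepsilon'>0$ such that, for large $n$ and uniformly in $\tilde x$ and $\sigma$, the following hold with probability at least $1-e^{-\varepsilon'n}$.*

*(a) $|w|\le(1+\varepsilon)\sigma w_*$.*

*(b) If $\tilde x_i\ge R\sigma$ for all $i\in S$, then $|w|=(1\pm\varepsilon)\sigma w_*$ and $\zeta=(1\pm\varepsilon)\sigma\sqrt{(\alpha-\alpha_w)n}$.*

*Proof.* Divided by $n$, the bracket in (7) is a convex function of $\nu$. By the law of large numbers it converges pointwise in probability to the strictly convex, coercive function $\psi$. Hence the minima converge, and $D/|g|\to\sqrt{\alpha_w/\alpha}$ in probability. The law of $D$ does not depend on $\tilde x$. By Lemma 6(i) and (ii), any median of $|\hat w|$ is at most $w_*+o(1)$. Theorem 1 gives (a).

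In case (b) we have $d(h)=D$. Every $w\in T$ satisfies $\sum_{i\in S}w_i+\sum_{i\notin S}|w_i|\le0$, and in the signed variant also $w_i\ge0$ off $S$. If moreover $|w|\le R$, then $\tilde x+w\ge0$ on $S$, and so $w\in K$.

Consequently, for $a\in\Omega$ and $d=d(a)$, the point $\Pi_T(-a)/\sqrt{1-d^2}$ lies in $K$. It attains the lower bound $\sqrt{1-d^2}$ of Lemma 6(ii), so it equals $\omega(a)$. Thus $|\hat w|\to w_*$ and $\xi/\sqrt n\to\sqrt{\alpha-\alpha_w}$ in probability, uniformly over these signals. Theorem 1 gives (b). ∎

## 6. Remarks

We keep $\sigma=1$.

**The bound on $\|\tilde x\|_1$ cannot be dropped from (4).** Fix $n$, replace a nonzero $\tilde x$ by $t\tilde x$, and let $t\to\infty$. Then $K$ increases to $T$. By Lemma 6(i), $\xi$ is at most $|g|$ and decreases in $t$. It tends to $-\infty$ on the event $d(h)>|g|$, which has positive probability. So $\mathbb E\xi\to-\infty$, whereas $\zeta\ge0$.

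**The lower bound on $\mathbb E|\hat w|$ cannot be dropped from (4).** Take $\tilde x=e_n$, which [1] allows, and put $q=A^{\mathsf T}v$. The event $q_n>\max_{i<n}|q_i|$ has probability $1/(2n)$. On it, $\langle q,w\rangle<0$ for all nonzero $w\in K$, so $w=0$ is the only minimizer of (1). But $\mathbb E|\hat w|>0$, because $\omega(a)=0$ only when $-a\in T^\circ$. So for $\varepsilon<1$, (4) fails with probability at least $1/(2n)$, which is not exponentially small. By continuity, it still fails with probability at least $1/(3n)$ if the other $k-1$ entries are positive and small enough.

**That lower bound holds in the usual scaling.** Suppose $\tilde x_i\ge\delta/\sqrt n$ on a set $I$ of at least $\delta n$ indices, for a fixed $\delta>0$. Put $t=\delta/4$. The vector with entries $-tn^{-1/2}\mathbf 1\{i\in I,\ h_i>0\}$ lies in $K$. By Lemma 6(i),
$$
|g|-|h|\,|\hat w|\le\xi\le|g|\,(1+t^2/2)-tn^{-1/2}\sum_{i\in I}(h_i)_+ .
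$$
The law of large numbers gives $\liminf\mathbb E|\hat w|\ge t\delta/\sqrt{2\pi}-t^2/2>\delta^2/15$.

**The factor $\sqrt n$ in Theorem 1 can be removed.** In (5) we have $\mu=\sqrt m\,|Gz|/|z|$, and every Poisson probability with mean $\mu$ is $O(\mu^{-1/2})$. So the ratio (5) is at most $C$ wherever $\mu\ge cm$. The proof of Theorem 2(b) then gives
$$
\mathbb P\big(\mu\ge cm\text{ and }H(z)\in B\text{ for some minimizer }z\big)\le C\gamma(B).
$$
By (11) with a small fixed $\varepsilon$, every minimizer has $\mu\ge cm$ outside an event of probability $Ce^{-cn}$. Repeating the concentration step, Theorem 1 holds with probability at least $1-Ce^{-c\varepsilon^2n}$. In particular, $|w|$ fluctuates by $O(\sigma/\sqrt n)$, uniformly in the signal.
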